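% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=1200
\NoBlackBoxes
\pagewidth{6.43truein}
\pageheight{8.5truein}

\define\A{{\Cal A}}
\define\U{{\Cal U}}
\define\C{{\Bbb C}}
\redefine\D{{\Bbb D}}
\define\R{{\Bbb R}}
\define\T{{\Bbb T}}
\redefine\phi{{\varphi}}
\define\pr{\operatorname{pr}}
\define\set#1{\{#1\}}

\refstyle{B}
\NoRunningHeads
\TagsOnRight

\topmatter
\title A short proof of the reduction theorem \\
for envelopes of disc functionals \endtitle

\abstract We give a short proof of the Reduction Theorem of L\'arusson
and Sigurdsson and show that two of its three hypotheses are
superfluous.  The envelope of a disc functional on a complex manifold is
plurisubharmonic as soon as the same is true of each pullback of the
functional by a holomorphic submersion from a domain of holomorphy.
This answers a question that they left open.  The point of the proof is
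that the envelopes of the pullbacks, composed with sections over a
coordinate ball, form a downward directed family.  Rosay's Stein
neighbourhood construction is not needed, and no maps are approximated.
\endabstract

\subjclass Primary: 32U05; secondary: 32E10, 32U35 \endsubjclass
\endtopmatter

\document

\specialhead Introduction \endspecialhead

\noindent Poletsky \cite{P1}, and independently Bu and Schachermayer
\cite{BS}, proved that the Poisson envelope of an upper semicontinuous
function on a domain in affine space is plurisubharmonic.  L\'arusson
and Sigurdsson \cite{LS1} extended this to a large class of complex
manifolds, and Rosay \cite{R1} to all of them.  Building on Rosay's
argument and its simplification by Edigarian \cite{E2}, L\'arusson and
Sigurdsson then found a general principle, the Reduction Theorem
\cite{LS2, Theorem 1.2}.  It asserts that a disc functional has a
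plurisubharmonic envelope under three hypotheses.  The first is that its
pullbacks by holomorphic submersions from domains of holomorphy have
plurisubharmonic envelopes.  The second is an upper bound for its values
on constant discs, and the third is a weak form of upper semicontinuity.
They left open whether the first hypothesis alone suffices.

The main theorem below says that it does.  The proof runs as follows.
Fix a coordinate ball.  Every submersion from a domain of holomorphy,
together with a section over the ball, gives a plurisubharmonic function
on the ball: the envelope of the pullback, composed with the section.
The envelope we are interested in is the infimum of these functions.  By
joining two submersions along their sections, we see that any two of the
functions lie above a third.  The infimum is therefore plurisubharmonic.

The proof in \cite{LS2} attaches families of nearly extremal discs to a
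given disc along disjoint boundary arcs, estimates the contribution of
the gaps between the arcs, and builds a Stein neighbourhood of the
resulting compact set by a delicate patching of exhaustion functions.
Several alternatives to the last step are now known.  For the Poisson
functional, Rosay \cite{R2} corrected almost holomorphic discs by
solving a nonlinear Cousin problem.  Drinovec Drnov\v sek and
Forstneri\v c \cite{DF1, DF2} treated the Poisson and Lelong functionals
by gluing sprays.  Poletsky \cite{P3} proved a general Stein
neighbourhood theorem for graphs over compact sets.  Magn\'usson
\cite{M} gave a simplified proof of a reduction theorem for
$\omega$-plurisubharmonic envelopes, in which the reduction is to
manifolds where $\omega$ has a global potential rather than to affine
space.  Li, Sun, Wang, and Zhou \cite{LSWZ} have recently combined his
argument with the theorems of \cite{P3} and \cite{R1}.

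Our proof has no arcs, no gaps, and no error terms, and upper
semicontinuity of the envelope needs no separate argument.  The sets for
which we need Stein neighbourhoods are closed analytic sets, so Siu's
theorem of 1976 applies to them directly.  The only other tools are the
embedding and retraction theorems for Stein manifolds.  All three are
also used in \cite{LS2}, in addition to the construction described
above.  Our way of combining them (Lemma 1.1) comes from the discussion
following the proof of the Reduction Theorem there, where it is applied
to two discs meeting at a point, and the first step of our proof is a
variant of that application.  The third step is a standard argument.
What appears to be new is the second step, directedness.

The proof occupies Section 1.  To show that no difficulty has been moved
into a citation, Section 2 gives a direct proof of the case of Siu's
theorem that we use; a reader who accepts that theorem can skip it.
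Section 3 records the consequences for the classical functionals.

Notation and conventions: We write $D_r$ for the open disc of radius $r$
about $0$ in $\C$, $\D=D_1$, and $\T=\partial\D$.  Arc length on $\T$,
divided by $2\pi$, is denoted by $\lambda$.  Manifolds are second
countable, and a domain of holomorphy is a connected Stein open subset
of some $\C^N$.  As is customary in this subject, the constant $-\infty$
counts as plurisubharmonic.  A map on an analytic set is holomorphic if
it extends holomorphically to an ambient neighbourhood of each point.

\specialhead 1. Reduction to domains of holomorphy \endspecialhead

\noindent Let $X$ be a complex manifold.  An {\it analytic disc\,} in
$X$ is a map $\overline\D\to X$ that extends holomorphically to $D_r$
for some $r>1$, and $\A_X$ is the set of all such maps.  Any function
$H:\A_X\to[-\infty,+\infty]$ is called a {\it disc functional}.  Its
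{\it envelope\,} is
$$EH(x)=\inf\,\set{H(f)\,;\, f\in\A_X,\ f(0)=x}, \qquad x\in X.$$
Its {\it pullback\,} by a holomorphic map $\phi:W\to X$ is given by
$\phi^*H(g)=H(\phi\circ g)$, $g\in\A_W$.  It is immediate from the
definitions that
$$EH\circ\phi\leq E\phi^*H. \tag 1$$

We use the following classical results.
\roster
\item"(S)" A closed analytic subset of a complex manifold that is Stein
as a reduced complex space has a basis of Stein open neighbourhoods
\cite{S}.
\item"(E)" A connected Stein manifold is biholomorphic to a closed
submanifold of some $\C^N$ \cite{H, Theorem 5.3.9}.
\item"(R)" A closed complex submanifold of $\C^N$ is a holomorphic
retract of an open neighbourhood \cite{GR, Theorem VIII.C.8}.
\endroster

\proclaim{1.1.  Lemma} Let $Y$ be a connected closed analytic subset of
a domain of holomorphy $P$, and let $F:Y\to X$ be holomorphic.  Then
there are a domain of holomorphy $W$, a holomorphic map $G:Y\to W$, and
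a holomorphic submersion $\phi:W\to X$ such that $F=\phi\circ G$.
\endproclaim

\demo{Proof} The graph of $F$ is a closed analytic subset of $P\times X$
biholomorphic to $Y$, so by (S) it has a connected Stein neighbourhood
$V$.  By (E) and (R), there are a closed embedding $\tau:V\to\C^N$ and a
holomorphic retraction $\sigma$ of a neighbourhood of $\tau(V)$ onto
$\tau(V)$.  A retraction is submersive at the points of its image, so by
(S) again, $\tau(V)$ has a connected Stein neighbourhood $W$ on which
$\sigma$ is a submersion.  Put $G(y)=\tau(y,F(y))$ and
$\phi=\pr\circ\tau^{-1}\circ\sigma|W$, where $\pr:P\times X\to X$ is the
projection.
\qed\enddemo

The next theorem is Theorem 1.2 of \cite{LS2} with its second and third
hypotheses deleted.

\proclaim{1.2.  Reduction Theorem} Let $H$ be a disc functional on a
complex manifold $X$.  Suppose that $E\phi^*H$ is plurisubharmonic
whenever $\phi$ is a holomorphic submersion from a domain of holomorphy
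into $X$.  Then $EH$ is plurisubharmonic.
\endproclaim

\demo{Proof} It suffices to show that $EH$ is plurisubharmonic on each
coordinate ball $B\subset X$.  We identify $B$ with a ball in $\C^n$.
Let $\U$ be the set of all functions on $B$ of the form
$$u=(E\phi^*H)\circ s,$$
where $\phi:W\to X$ is a holomorphic submersion from a domain of
holomorphy and $s:B\to W$ is a holomorphic map with $\phi(s(x))=x$ for
all $x\in B$.  Every $u\in\U$ is plurisubharmonic by hypothesis, and
$u\geq EH$ on $B$ by (1).

\smallskip
{\it Step 1.  The set $\U$ is not empty, and $\inf\U=EH$ on $B$.}  Let
$p\in B$, and let $f:D_r\to X$, $r>1$, be holomorphic with $f(0)=p$.  We
must find $u\in\U$ with $u(p)\leq H(f)$.  On the connected analytic set
$$Y=(B\times\set 0)\cup(\set p\times D_r)\subset B\times D_r,$$
define a map $F$ into $X$ by $F(x,0)=x$ and $F(p,z)=f(z)$.  The two
branches meet only at $(p,0)$, and near that point $F$ is the
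restriction of $(x,z)\mapsto x+f(z)-p$, computed in the coordinates of
$B$.  Hence $F$ is holomorphic.

Write $F=\phi\circ G$ as in Lemma 1.1.  Then $\phi$ and $s=G(\cdot,0)$
define a function $u\in\U$.  The disc $G(p,\cdot)$ has centre $s(p)$,
and its composition with $\phi$ is $f$, so $u(p)\leq H(f)$.

\smallskip
{\it Step 2.  If $u_1,u_2\in\U$, then there is $u\in\U$ with
$u\leq\min\set{u_1,u_2}$.}  Let $u_j$ be defined by $\phi_j:W_j\to X$
and $s_j:B\to W_j$.  In the domain of holomorphy $B\times W_1\times
W_2$, consider the connected closed submanifolds
$$Y_1=\set{(x,w_1,w_2)\,;\, w_2=s_2(x)}, \qquad
Y_2=\set{(x,w_1,w_2)\,;\, w_1=s_1(x)}.$$
Their intersection consists of the points $(x,s_1(x),s_2(x))$, $x\in B$,
and there $\phi_1(w_1)=\phi_2(w_2)=x$.  Thus $Y=Y_1\cup Y_2$ is
connected, and we can define $F:Y\to X$ by
$$F(x,w_1,w_2)=\phi_j(w_j) \quad\text{on } Y_j, \qquad j=1,2.$$
Near each point of $Y_1\cap Y_2$, this map is the restriction of
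$$(x,w_1,w_2)\mapsto\phi_1(w_1)+\phi_2(w_2)-x,$$
again computed in the coordinates of $B$.  Hence $F$ is holomorphic.

Write $F=\phi\circ G$ as in Lemma 1.1.  Then $\phi$ and
$s(x)=G(x,s_1(x),s_2(x))$ define a function $u\in\U$.  Let $x\in B$, and
let $g\in\A_{W_1}$ have centre $s_1(x)$.  The disc $z\mapsto
G(x,g(z),s_2(x))$ has centre $s(x)$, and its composition with $\phi$ is
$\phi_1\circ g$.  Therefore $u(x)\leq H(\phi_1\circ g)$.  Taking the
infimum over $g$ gives $u(x)\leq u_1(x)$, and by symmetry $u(x)\leq
u_2(x)$.

\smallskip
{\it Step 3.  The infimum is plurisubharmonic.}  By Step 1, $EH|B$ is
the infimum of a nonempty set of upper semicontinuous functions with
values in $[-\infty,+\infty)$, so it is such a function itself.  Let
$h\in\A_B$, and let $v:\T\to\R$ be continuous with $v>EH\circ h$ on
$\T$.  By Step 1, the open sets
$$\set{t\in\T\,;\, u(h(t))<v(t)}, \qquad u\in\U,$$
cover $\T$.  Finitely many of them suffice, so Step 2 gives a single
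$u\in\U$ with $u\circ h<v$ on all of $\T$.  Then
$$EH(h(0))\leq u(h(0))\leq\int_\T u\circ h\,d\lambda
\leq\int_\T v\,d\lambda.$$
Letting $v$ decrease to $EH\circ h$, we obtain the sub-mean value
inequality for $EH$.
\qed\enddemo

\remark{1.3.  Remark} Here is why the other two hypotheses of
\cite{LS2} disappear.  The third serves there to pass from a nearly
extremal disc at one point to a family of discs along an arc.  In Step
3, the upper semicontinuity of the functions in $\U$ does this work.
The second controls the gaps between the arcs, which have to be
disjoint.  In Step 2, the two domains are joined along all of $B$, each
in its own coordinate directions.  So the open sets in Step 3 may
overlap, and no gaps arise.  For the same reason, $Y$ is a closed
analytic set.
\endremark

\specialhead 2. Stein neighbourhoods of graphs \endspecialhead

\noindent We used (S) twice, both times in Lemma 1.1.  The following
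proposition covers both uses; for the second, take $P=\C^N$ and let $X$
be a point.  The argument is Demailly's proof of Siu's theorem \cite{D},
which becomes shorter for graphs.  We patch by taking maxima, as in
\cite{P3}.  We use Cartan's theorem that the ideal sheaf of an analytic
set is coherent \cite{GR, Chapter IV}, and the solution of the Levi
problem in the form also used in \cite{LS2}: a manifold with a
continuous strictly plurisubharmonic exhaustion is Stein \cite{N}.

\proclaim{2.1.  Proposition} Let $Y$ be a closed analytic subset of a
domain of holomorphy $P$, and let $\Gamma\subset P\times X$ be the graph
of a holomorphic map $F$ from $Y$ into a complex manifold $X$.  Every
open neighbourhood $\Omega$ of $\Gamma$ contains a Stein open
neighbourhood of $\Gamma$.
\endproclaim

\demo{Proof} Choose a locally finite open cover $(M_k)$ of $P\times X$
and holomorphic maps $g_k:M_k\to\C^{n_k}$ whose components generate the
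ideal of $\Gamma$ at every point of $M_k$.  Let $(\chi_k)$ be a smooth
partition of unity subordinate to the cover, and let $\psi\geq 0$ be a
smooth strictly plurisubharmonic exhaustion of $P$.  On $P\times X$,
with points written $(y,x)$, put
$$\rho=\psi(y)+\sum_k\chi_k|g_k|^2, \qquad
\gamma=\log\,\max_k\,\chi_k|g_k|^2.$$
The function $e^\gamma$ is continuous, and its zero set is $\Gamma$.

At a point of $\Gamma$, the Levi form of $\rho$ on a tangent vector
$(\eta,\xi)$ is the Levi form of $\psi$ on $\eta$ plus
$\sum\chi_k|dg_k(\eta,\xi)|^2$.  If this is zero, then $\eta=0$, and
$(0,\xi)$ is annihilated by some $dg_k$, hence by the differential of
every germ in the ideal of $\Gamma$.  In local coordinates on $X$, that
ideal contains the components of $x-\tilde F(y)$, where $\tilde F$ is a
local extension of $F$.  So $\xi=0$.  Thus, after shrinking $\Omega$, we
may assume that $\rho$ is strictly plurisubharmonic on $\Omega$.

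We claim that near each $q\in\Omega$, the function $\gamma+c\rho$ is
plurisubharmonic for large $c$.  Choose $l$ with $\chi_l(q)>0$.  If
$q\in M_k$, then $|g_k|\leq C|g_l|$ near $q$ for some $C$, because the
components of $g_l$ generate the ideal.  So the indices $k$ with
$\chi_k(q)=0$ can be omitted from the maximum near $q$.  There $\gamma$
is the maximum of finitely many functions $\log\chi_k+\log|g_k|^2$, each
the sum of a smooth function and a plurisubharmonic one, and the claim
follows.

Since the projection $\Gamma\to P$ is proper, $\Gamma$ has an open
neighbourhood $N$ with $\overline N\subset\Omega$ such that $\overline
N\to P$ is proper.  As $\rho\geq\psi$, the sets $K_j=\overline
N\cap\set{\rho\leq j}$, $j=1,2,\dots$, are compact.  Choose $c_j>0$ such
that $\gamma+c_j\rho$ is plurisubharmonic near $K_j$ and $\gamma>-c_j$
on $K_j\cap\partial N$.  Take a smooth convex increasing function
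$\theta$ on $\R$ with $\theta>c_j$ and $\theta'>c_j$ on $[j-1,j]$ for
each $j$.  Then $\kappa=\gamma+\theta\circ\rho$ is plurisubharmonic on
$N$, positive on $\partial N$, and equal to $-\infty$ on $\Gamma$.

On the open neighbourhood $V=N\cap\set{\kappa<0}$ of $\Gamma$, the
function $\rho+(1-e^\kappa)^{-1}$ is continuous and strictly
plurisubharmonic.  The set where it is at most $j$ lies in
$K_j\cap\set{e^\kappa\leq 1-1/j}$, which is a compact subset of $V$.  So
it is an exhaustion, and $V$ is Stein.
\qed\enddemo

\specialhead 3. The Poisson, Riesz, and Lelong envelopes \endspecialhead

\noindent Theorem 1.2 has the following immediate consequence, which
settles the question raised at the end of Section 1 of \cite{LS2}.

\proclaim{3.1.  Corollary} Let a class of disc functionals on complex
manifolds be closed under pullback by holomorphic submersions.  If its
members on domains of holomorphy have plurisubharmonic envelopes, then
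all its members do.
\endproclaim

The standard examples are the Poisson, Riesz, and reduced Lelong
functionals,
$$\gather
H_P^v(f)=\int_\T v\circ f\,d\lambda, \qquad
H_R^u(f)=\frac 1{2\pi}\int_\D\log|\cdot|\,\Delta(u\circ f), \\
\widetilde H_L^\alpha(f)=\sum_{z\in\D}\alpha(f(z))\log|z|.
\endgather$$
Here $X$ is connected, $v$ is either upper semicontinuous with values in
$[-\infty,+\infty)$ or plurisuperharmonic and not identically $+\infty$,
$u$ is plurisubharmonic, and $\alpha$ is any nonnegative function.  One
sets $H_R^u(f)=0$ when $u\circ f$ is identically $-\infty$, and omits
from the sum the terms with $\alpha(f(z))=0$.

The next result is due to Rosay \cite{R1} for upper semicontinuous $v$,
and to L\'arusson and Sigurdsson \cite{LS2} in the other cases.  It now
follows from the affine case without any check of boundedness or
semicontinuity.

\proclaim{3.2.  Theorem} The envelopes of $H_P^v$, $H_R^u$, and
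$\widetilde H_L^\alpha$ are plurisubharmonic on every connected complex
manifold.
\endproclaim

\demo{Proof} Pulling back by a holomorphic submersion $\phi$ replaces
$v$, $u$, and $\alpha$ by their compositions with $\phi$, which are
functions of the same kinds.  On domains in affine space, the result is
in \cite{P1, BS} for upper semicontinuous $v$, in \cite{E1} for
plurisuperharmonic $v$, and in \cite{P2} for the Riesz functional.  For
the reduced Lelong functional it is \cite{LS1, Theorem 5.3} combined
with \cite{LS2, Lemma 3.1}.  Now apply Theorem 1.2.
\qed\enddemo

\Refs
\widestnumber\key{LSWZ}

\ref \key BS \by Bu, S. Q., and W. Schachermayer
\paper Approximation of Jensen measures by image measures under
holomorphic functions and applications
\jour Trans. Amer. Math. Soc. \vol 331 \yr 1992 \pages 585--608
\endref

\ref \key D \by Demailly, J.-P.
\paper Cohomology of $q$-convex spaces in top degrees
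\jour Math. Z. \vol 204 \yr 1990 \pages 283--295
\endref

\ref \key DF1 \by Drinovec Drnov\v sek, B., and F. Forstneri\v c
\paper The Poletsky-Rosay theorem on singular complex spaces
\jour Indiana Univ. Math. J. \vol 61 \yr 2012 \pages 1407--1423
\endref

\ref \key DF2 \bysame
\paper Disc functionals and Siciak-Zaharyuta extremal functions on
singular varieties
\jour Ann. Polon. Math. \vol 106 \yr 2012 \pages 171--191
\endref

\ref \key E1 \by Edigarian, A.
\paper A note on L\'arusson-Sigurdsson's paper
\jour Math. Scand. \vol 92 \yr 2003 \pages 309--319
\endref

\ref \key E2 \bysame
\paper A note on Rosay's paper
\jour Ann. Polon. Math. \vol 80 \yr 2003 \pages 125--132
\endref

\ref \key GR \by Gunning, R. C., and H. Rossi
\book Analytic functions of several complex variables
\publ Prentice-Hall \yr 1965
\endref

\ref \key H \by H\"ormander, L.
\book An introduction to complex analysis in several variables
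\bookinfo third edition \publ North-Holland \yr 1990
\endref

\ref \key LS1 \by L\'arusson, F., and R. Sigurdsson
\paper Plurisubharmonic functions and analytic discs on manifolds
\jour J. reine angew. Math. \vol 501 \yr 1998 \pages 1--39
\endref

\ref \key LS2 \bysame
\paper Plurisubharmonicity of envelopes of disc functionals on manifolds
\jour J. reine angew. Math. \vol 555 \yr 2003 \pages 27--38
\finalinfo arXiv:math/0111251
\endref

\ref \key LSWZ \by Li, Y., H. Sun, Z. Wang, and X. Zhou
\paper Disc functionals and rational curves
\paperinfo preprint (2026), arXiv:2611.30833
\endref

\ref \key M \by Magn\'usson, B. S.
\paper Extremal $\omega$-plurisubharmonic functions as envelopes of disc
functionals: generalization and applications to the local theory
\jour Math. Scand. \vol 111 \yr 2012 \pages 296--319
\endref

\ref \key N \by Narasimhan, R.
\paper The Levi problem for complex spaces II
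\jour Math. Ann. \vol 146 \yr 1962 \pages 195--216
\endref

\ref \key P1 \by Poletsky, E. A.
\paper Plurisubharmonic functions as solutions of variational problems
\inbook Several complex variables and complex geometry (Santa Cruz, CA,
1989) \bookinfo Proc. Sympos. Pure Math., 52, Part 1
\publ Amer. Math. Soc. \yr 1991 \pages 163--171
\endref

\ref \key P2 \bysame
\paper The minimum principle
\jour Indiana Univ. Math. J. \vol 51 \yr 2002 \pages 269--303
\endref

\ref \key P3 \bysame
\paper Stein neighborhoods of graphs of holomorphic mappings
\jour J. reine angew. Math. \vol 684 \yr 2013 \pages 187--198
\endref

\ref \key R1 \by Rosay, J.-P.
\paper Poletsky theory of disks on holomorphic manifolds
\jour Indiana Univ. Math. J. \vol 52 \yr 2003 \pages 157--169
\endref

\ref \key R2 \bysame
\paper Approximation of non-holomorphic maps, and Poletsky theory of
discs
\jour J. Korean Math. Soc. \vol 40 \yr 2003 \pages 423--434
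\endref

\ref \key S \by Siu, Y.-T.
\paper Every Stein subvariety admits a Stein neighborhood
\jour Invent. Math. \vol 38 \yr 1976 \pages 89--100
\endref

\endRefs
\enddocument
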